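\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rek}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Spectral Products and Powers of Non-Spectral Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set $\Omega\subset\R^d$ is spectral if $L^2(\Omega)$ has an orthogonal basis of exponentials. A Cartesian product of spectral sets is spectral. Greenfeld and Lev conjectured the converse, and in 2024 Somlai found a spectral product with a non-spectral factor. We determine exactly which subproducts of a list of sets can be spectral: a family of subproducts occurs if and only if it is closed under disjoint unions. In particular, a product of any number of sets can be spectral although none of its proper subproducts is.

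We also treat the case of equal factors. We prove that every cofinite additive semigroup of positive integers is the set of $k$ for which $\Omega^k$ is spectral, for some $\Omega$. Thus a non-spectral set can have a spectral square, the first spectral power can have any exponent, and $\Omega^k$ can be spectral while $\Omega^{k+1}$ is not. All of our sets are finite unions of unit cubes, in sufficiently high dimension, and they tile by translations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded measurable set of positive measure. We call $\Omega$ \emph{spectral} if there is a set $\Lambda\subset\R^d$, called a spectrum, such that
\begin{equation}
\left\{e^{2\pi i\langle\lambda,x\rangle}:\ \lambda\in\Lambda\right\}
\end{equation}
is an orthogonal basis of $L^2(\Omega)$. We call $\Omega$ a \emph{tile} if some of its translates partition $\R^d$, up to a null set. Fuglede \cite{Fu} conjectured that the two properties are equivalent. This is true for convex bodies \cite{LM}, but Tao \cite{Ta} found a spectral set which does not tile, and Kolountzakis and Matolcsi \cite{KM} found a tile which is not spectral. Zhang \cite{Zh} recently gave examples of both kinds in the plane.

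A Cartesian product is a tile if and only if its factors are. For spectral sets one implication is easy, since a product of spectra is a spectrum \cite{JP}. The other is delicate, because a spectrum of $A\times B$ need not be a product. Greenfeld and Lev \cite{GL2} conjectured that $A\times B$ is spectral only if $A$ and $B$ are. This holds when $A$ is an interval \cite{GL1}, a union of two intervals \cite{Ko} or a convex polygon \cite{GL2}; see \cite{KLM,KLLL} for further positive results. Somlai \cite{So} disproved the general conjecture, by using a tile with no spectrum to build a spectral product with a non-spectral factor.\\

\emph{Our notation is as follows.}
\begin{itemize}
\item $\N_0=\{0,1,2,\dots\}$, $\Z_m=\Z/m\Z$ and $\zeta_m=e^{2\pi i/m}$.
\item $\Omega^k$ is the $k$-th Cartesian power of $\Omega$. Given sets $\Omega_1,\dots,\Omega_r$ and $\bk\in\N_0^r$, we put $\Omega^{\bk}=\Omega_1^{k_1}\times\cdots\times\Omega_r^{k_r}$ and $|\bk|=k_1+\cdots+k_r$.
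\item $\widehat G$ is the group of characters of a finite abelian group $G$, written additively. For a non-empty $A\subset G$ we put $\widehat A(\xi)=\sum_{x\in A}\xi(x)$. The characters $\xi$ and $\eta$ are \emph{orthogonal on $A$} if $\widehat A(\xi-\eta)=0$.
\item $\alpha(A)$ is the largest number of characters that are pairwise orthogonal on $A$, and $\rho(A)=\alpha(A)/|A|$. Thus $\rho(A)\le 1$, and $A$ is called spectral if $\rho(A)=1$.
\item $A\oplus B=G$ means that each element of $G$ is a sum of an element of $A$ and an element of $B$ in exactly one way. In this case $A$ and $B$ are called tiles.
\end{itemize}
\ \\

In this paper we ask whether any weaker form of the product conjecture survives Somlai's example. There are two versions of the problem.

\begin{enumerate}
\item Must a spectral product have at least one spectral factor? More generally, which of the subproducts of $\Omega_1\times\cdots\times\Omega_r$ can be spectral?

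\item Is the conjecture true for equal factors? If not, which powers of a set can be spectral, and is there a bound on the exponent of the first spectral power?
\end{enumerate}

We answer the first question completely: there is no restriction beyond the fact that products of spectral sets are spectral. For the second, the same fact shows that the exponents of the spectral powers are closed under addition. We prove that every cofinite set with this property occurs, so the conjecture fails for equal factors and there is no such bound. To our knowledge, no non-spectral set with a spectral power appears in the literature. Both answers come from the following theorem.

\begin{thm}\label{thm:main}
Let $r$ and $K$ be positive integers, and let $M\subset\N_0^r$ be closed under addition. There are a dimension $d$ and tiles $\Omega_1,\dots,\Omega_r\subset\R^d$, each a finite union of unit cubes, such that for all $\bk\in\N_0^r$ with $1\le|\bk|\le K$,
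\begin{equation}
\Omega^{\bk}\ \text{is spectral}\quad\Longleftrightarrow\quad\bk\in M.
\end{equation}
\end{thm}

\begin{rek}\label{rek:sketch}
\emph{Sketch of the proof:} We work in finite groups and pass to $\R^d$ at the end. For each odd prime $p$ we construct complementary tiles $T_p$ and $B_p$. The product $T_p\times B_p$ is spectral. However, if $p$ is large, a product of boundedly many of these sets is far from spectral as soon as it has more copies of $T_p$ than of $B_p$. The obstruction is a rank in characteristic $p$, and the sets attached to other primes cannot remove it.

Now arrange primes $p_1,\dots,p_k$ in a cycle, and form the sets
\[
T_{p_1}\times B_{p_2},\quad T_{p_2}\times B_{p_3},\quad\dots,\quad T_{p_k}\times B_{p_1}.
\]
A product of boundedly many of them is spectral exactly when all $k$ are used equally often. We take one cycle for each element of $M$ in the given range.

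It remains to make one set play several roles. We merge sets of equal size by matching their elements at random. Each copy of the merged set in a product can act as any one of its constituents. The main point is that it can do little else: an orthogonal family for a product of merged sets yields a comparably dense one for a single choice of constituents.
\end{rek}

Taking each factor at most once, we obtain the answer to the first question.

\begin{thm}[Arbitrary Subproducts]\label{thm:subproducts}
Let $\mathcal F$ be a family of non-empty subsets of $\{1,\dots,r\}$. The following are equivalent.
\begin{enumerate}
\item There are bounded sets $\Omega_1,\dots,\Omega_r$ of positive measure in Euclidean spaces such that, for each non-empty $I\subset\{1,\dots,r\}$, the product $\prod_{i\in I}\Omega_i$ is spectral if and only if $I\in\mathcal F$.
\item The union of any two disjoint members of $\mathcal F$ belongs to $\mathcal F$.
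\end{enumerate}
\end{thm}

The case $r=1$ gives our result on powers. Here there is no restriction on the size of the exponent.

\begin{thm}[Arbitrary Powers]\label{thm:powers}
Let $S$ be a set of positive integers with finite complement. There is a bounded set $\Omega$ of positive measure in some $\R^d$ with
\begin{equation}
S\ =\ \{k\ge1:\ \Omega^k\ \text{is spectral}\}
\end{equation}
if and only if $S$ is closed under addition. The set $\Omega$ can be chosen to be a tile and a finite union of unit cubes.
\end{thm}

For instance, there is a tile whose non-spectral powers are exactly the first, second, fourth and seventh. We record three other special cases.

\begin{cor}\label{cor:examples}
Let $k\ge2$.
\begin{enumerate}
\item There is a spectral product of $k$ sets with no spectral proper subproduct.
\item There is a set $\Omega$ such that $\Omega^j$ is spectral if and only if $j\ge k$.
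\item There is a set $\Omega$ such that $\Omega^k$ is spectral and $\Omega^{k+1}$ is not.
\end{enumerate}
\end{cor}

\begin{rek}
The dimension in these results is large and depends on the data. For a semigroup which is not cofinite, such as the even numbers, Theorem \ref{thm:main} gives the desired behavior up to any prescribed exponent. We do not know whether one set can have this behavior for all exponents.
\end{rek}

\begin{rek}
Several ingredients come from earlier work. The set $T_p$ is a stack of tiling complements, as in \cite{KM}, and our passage to $\R^d$ is taken from that paper. The rank bound is Haemers' bound for Shannon capacity \cite{Ha}. The polynomial used for $T_p$ is that of Frankl and Wilson \cite{FW}; for its use in Hadamard graphs see Frankl \cite{Fr} and Bri\"et, Buhrman and Gijswijt \cite{BBG}. The idea of playing different characteristics against each other appears in Alon \cite{Al}, and graphs whose powers have irregular independence numbers were constructed by Alon and Lubetzky \cite{AL}.
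\end{rek}

In \S\ref{sec:tiles} we construct $T_p$ and $B_p$ and study their products. Section \ref{sec:technical} describes how to merge sets. Only its conclusion, Corollary \ref{cor:merge}, is needed later. We prove Theorem \ref{thm:main} in \S\ref{sec:products}, first in finite groups and then in $\R^d$, and we deduce the remaining results in \S\ref{sec:powers}.

\section{Complementary Tiles}\label{sec:tiles}

Until \S\ref{sec:euclid}, all groups are finite and abelian. Translating $A$ does not change $\alpha(A)$ or the property of being a tile. Neither does replacing the ambient group by a subgroup containing $A$, or by a larger group. For $\alpha(A)$, this is because characters of a subgroup extend. Also, since
\begin{equation}\label{eq:product}
\widehat{A\times B}(\xi,\eta)\ =\ \widehat A(\xi)\,\widehat B(\eta),
\end{equation}
two characters are orthogonal on a product if and only if they are orthogonal on at least one factor.

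\subsection{Two criteria}

Our source of spectra is the following observation. It turns any non-spectral tile into a counterexample to the product conjecture; compare \cite{So}.

\begin{lem}\label{lem:diagonal}
If $T\oplus B=G$, then $T\times B$ is spectral in $G\times G$.
\end{lem}

\begin{proof}
For $\xi\neq0$ we have $\widehat T(\xi)\widehat B(\xi)=\sum_{x\in G}\xi(x)=0$. By \eqref{eq:product}, the characters $(\xi,\xi)$ are pairwise orthogonal on $T\times B$. There are $|G|=|T||B|$ of them.
\end{proof}

In the other direction we use ranks. Let $p$ be a prime and $A\subset G$. A matrix over the algebraic closure $\overline{\F}_p$, with rows and columns indexed by $\widehat G$, \emph{fits} $A$ if its diagonal entries are non-zero and its $(\xi,\eta)$ entry is zero whenever $\xi$ and $\eta$ are orthogonal on $A$. Let $h_p(A)$ be the least rank of such a matrix.

\begin{lem}\label{lem:rank}\
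\begin{enumerate}
\item $\alpha(A_1\times\cdots\times A_j)\le h_p(A_1)\cdots h_p(A_j)$.
\item If $p$ does not divide $|A|$, then $h_p(A)\le|A|$.
\item If $\widehat G$ is the union of $c$ classes, none containing two characters orthogonal on $A$, then $h_p(A)\le c$. In particular, $h_p(G)\le|G|$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:product}, the Kronecker product of matrices fitting the $A_i$ fits their product. Its principal submatrix on an orthogonal family is diagonal and invertible. This proves (1).

For (2), the Gram matrix $(\widehat A(\xi-\eta))_{\xi,\eta}$ has entries in $\Z[\zeta_{|G|}]$ and diagonal entries $|A|$, and its minors of order greater than $|A|$ vanish. Its reduction modulo a maximal ideal containing $p$ therefore fits $A$ and has rank at most $|A|$.

For (3), we may assume that the classes are disjoint. Take the matrix whose $(\xi,\eta)$ entry is $1$ if $\xi$ and $\eta$ are in the same class, and $0$ otherwise.
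\end{proof}

\subsection{The construction}

In the next theorem the same exponentially small quantity $\epsilon$ appears in both estimates, once in the numerator and once in the denominator. This is what prevents one copy of $B_p$ from serving more than one copy of $T_p$.

\begin{thm}\label{thm:tiles}
Let $p$ be an odd prime, and put
\begin{equation}
n\ =\ 4p,\qquad \epsilon\ =\ 2^{-n}\sum_{i=0}^{p-1}\binom ni.
\end{equation}
There is a tiling $T_p\oplus B_p=\Gamma_p$ of a group whose order has no prime factors other than $2$ and $p$, such that
\begin{equation}\label{eq:tworanks}
h_p(T_p)\ \le\ 4n\epsilon\,|T_p|,\qquad h_p(B_p)\ \le\ \frac{n^5}{\epsilon}\,|B_p|.
\end{equation}
\end{thm}

\begin{proof}
Let $G=\Z_{2p}^n$, and let $B=\{e_1,\dots,e_n\}$ be its standard basis. We index the characters of $G$ by the pairs $(x,y)\in\Z_2^n\times\Z_p^n$, where $(x,y)$ sends $e_j$ to $(-1)^{x_j}\zeta_p^{y_j}$. Write $\wt(x)$ for the number of non-zero entries of $x$, and call $x$ \emph{balanced} if $\wt(x)=2p$.

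For each balanced $x$, choose a bijection from $B$ to $\Z_2\times\Z_{2p}$ under which the first coordinate of the image of $e_j$ is $x_j$. It extends to a homomorphism on $G$. Let $N_x$ be the kernel. Then $N_x\oplus B=G$, and the character $(x,0)$ is trivial on $N_x$. For each $z\in\Z_2^n$ which is not balanced, let $N_z$ be any one of these kernels. Define
\begin{align}
\Gamma_p&\ =\ G\times\Z_2^n,\nonumber\\
T_p&\ =\ \{(g,z):\ z\in\Z_2^n,\ g\in N_z\},\\
B_p&\ =\ B\times\{0\}.\nonumber
\end{align}
Each layer $G\times\{z\}$ is tiled separately, so $T_p\oplus B_p=\Gamma_p$ and $|\Gamma_p|=n|T_p|$. We write the characters of $\Gamma_p$ as $(x,y,\omega)$, where $\omega$ is a character of the last factor $\Z_2^n$. The estimates follow from four claims.\\

\noindent\emph{Claim 1:} If $x$ is balanced, then $\widehat{T_p}(x,0,0)\neq0$.

\noindent\emph{Proof:} This number is $\sum_z\widehat{N_z}(x,0)$. Each term is $0$ or $|N_z|$, because $N_z$ is a subgroup, and the term with $z=x$ is $|N_x|$.\\

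\noindent\emph{Claim 2:} $h_p(T_p)\le4n\epsilon|T_p|$.

\noindent\emph{Proof:} Let $E$ be the group of characters $(x,0,0)$ with $\wt(x)$ even and $x_n=0$, so that $|E|=2^{n-2}$. Consider the $E\times E$ matrix over $\F_p$ with entries
\begin{equation}
D(x,x')\ =\ 1-\wt(x-x')^{p-1}.
\end{equation}
Its diagonal entries are $1$. Suppose that $(x,0,0)$ and $(x',0,0)$ are orthogonal on $T_p$. Then $\wt(x-x')$ is even and lies strictly between $0$ and $4p$, and by Claim 1 it is not $2p$. Hence it is not divisible by $p$, and $D(x,x')=0$.

Regard $x$ and $x'$ as elements of $\{0,1\}^n$. Since $\wt(x-x')=\sum_j(x_j+x_j'-2x_jx_j')$, each row of $D$ is given by a multilinear polynomial in $x'$ of degree at most $p-1$. Thus $D$ has rank at most $2^n\epsilon$. The block diagonal matrix with one copy of $D$ for each coset of $E$ fits $T_p$, and its rank is at most $2^n\epsilon\,|\Gamma_p|/2^{n-2}=4n\epsilon|T_p|$.\\

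\noindent\emph{Claim 3:} If $\wt(x)$ is even and less than $2p$, and $y_1=\cdots=y_5=0$, then $\widehat{B_p}(x,y,\omega)\neq0$.

\noindent\emph{Proof:} Suppose that $\sum_j(-1)^{x_j}\zeta_p^{y_j}=0$. Applying the ring homomorphism $\Z[\zeta_p]\to\F_p$ which sends $\zeta_p$ to $1$, we find that $p$ divides $n-2\wt(x)$. Hence $2p$ divides $\wt(x)$, and so $x=0$. Now $\sum_j\zeta_p^{y_j}=0$, which forces every residue modulo $p$ to occur exactly four times among the $4p$ entries of $y$. But $0$ occurs at least five times.\\

\noindent\emph{Claim 4:} $h_p(B_p)\le n^6/\epsilon$.

\noindent\emph{Proof:} A Hamming ball of radius $p-1$ contains a proportion $\epsilon$ of $\Z_2^n$. If we choose $\lceil n/\epsilon\rceil$ such balls independently at random, the expected number of uncovered points is at most $2^ne^{-n}<1$. So $\Z_2^n$ can be covered by at most $2n/\epsilon$ of these balls. Classify the characters $(x,y,\omega)$ by the first ball containing $x$, the parity of $\wt(x)$, and the values $y_1,\dots,y_5$. The difference of two characters in the same class satisfies the hypotheses of Claim 3. There are at most $4np^5/\epsilon\le n^6/\epsilon$ classes, and Lemma \ref{lem:rank}(3) applies.\\

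As $|B_p|=n$, Claims 2 and 4 give \eqref{eq:tworanks}.
\end{proof}

\begin{cor}\label{cor:surplus}
Let $C$ be a finite abelian group, regarded as a subset of itself, and let
\begin{equation}
P\ =\ C\times\prod_q\left(T_q^{u_q}\times B_q^{v_q}\right),
\end{equation}
where $q$ runs over finitely many odd primes.
\begin{enumerate}
\item If $u_q=v_q$ for all $q$, then $P$ is spectral.
\item If $u_p>v_p$ for some $p$, then $\rho(P)\le(4p)^{5(u_p+v_p)}e^{-p/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma \ref{lem:diagonal}. For (2), apply Lemma \ref{lem:rank}(1) in characteristic $p$. By parts (2) and (3) of that lemma, each factor $A$ other than the copies of $T_p$ and $B_p$ has $h_p(A)\le|A|$. With $n$ and $\epsilon$ as in Theorem \ref{thm:tiles}, we obtain
\begin{equation}
\rho(P)\ \le\ (4n\epsilon)^{u_p}\left(\frac{n^5}{\epsilon}\right)^{v_p}\ \le\ n^{5(u_p+v_p)}\,\epsilon.
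\end{equation}
Finally, $\epsilon\le e^{-n/8}=e^{-p/2}$ by Hoeffding's inequality for the binomial distribution.
\end{proof}

\section{Technical Constructions}\label{sec:technical}

\subsection{Merging sets}

Let $H_a\subset G_a$, for $1\le a\le w$, be sets of the same size $t\ge2$, and let $m$ be a prime. A character of $\prod_{a=1}^w(G_a\times\Z_m)$ has $w$ \emph{components} $(\xi_a,s_a)\in\widehat{G_a}\times\Z_m$, where $(\xi_a,s_a)$ is the character $(h,y)\mapsto\xi_a(h)\zeta_m^{s_ay}$. We call a set
\begin{equation}
J\ \subset\ \prod_{a=1}^w(G_a\times\Z_m)
\end{equation}
an \emph{$m$-merger} of $H_1,\dots,H_w$ if the following hold.
\begin{enumerate}
\item[(M1)] For each $a$, the $a$-th projection maps $J$ bijectively onto $H_a\times\Z_m$.
\item[(M2)] $\widehat J(\chi)\neq0$ whenever at least two components of $\chi$ are non-trivial.
\end{enumerate}
In particular $|J|=tm$. The two conditions determine orthogonality on $J$ completely. Two characters are orthogonal on $J$ if and only if they differ in exactly one component, say the $a$-th, and in that component
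\begin{equation}\label{eq:mergerorth}
s_a\neq s_a'\qquad\text{or}\qquad \xi_a\ \text{and}\ \xi_a'\ \text{are orthogonal on}\ H_a.
\end{equation}

\begin{lem}\label{lem:exists}
Suppose that each $H_a$ contains $0$ and generates $G_a$. Then an $m$-merger exists for every sufficiently large prime $m$.
\end{lem}

We use two facts about a sum $\sum_{i=1}^q\pm\Delta_i$ of non-zero complex numbers with independent uniform signs. First, it takes any given value with probability at most $2^{-q}\binom{q}{\lfloor q/2\rfloor}$. This is Erd\H{o}s' form of the Littlewood--Offord lemma \cite{Er}, applied after a projection to a line on which no $\Delta_i$ vanishes. Second, if the $\Delta_i$ are linearly independent over $\Q$, then the $2^q$ sums are distinct and the probability is at most $2^{-q}$.

\begin{proof}
Put $N=\prod_a|G_a|$, and let $m>N$ be a large prime. Choose independent uniformly random bijections $\pi_a:\{1,\dots,tm\}\to H_a\times\Z_m$, and let
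\begin{equation}
J\ =\ \{(\pi_1(x),\dots,\pi_w(x)):\ 1\le x\le tm\}.
\end{equation}
Then (M1) holds. We show that (M2) holds with probability tending to $1$.

Fix a character $\chi$ with components $f_a=(\xi_a,s_a)$, at least two of them non-trivial. After renumbering, we may assume that $f_1$ and $f_2$ are non-trivial, and that either $s_1\neq0$ or all the $s_a$ are zero. Write
\begin{equation}
\widehat J(\chi)\ =\ \sum_{x=1}^{tm}f(x)g(x),\qquad f(x)=f_1(\pi_1(x)),\quad g(x)=\prod_{a\ge2}f_a(\pi_a(x)).
\end{equation}
Let $L=\lfloor\sqrt m\rfloor$, and consider the pairs $\{2i-1,2i\}$ with $1\le i\le L$. Exchanging the two values of $\pi_1$ on the $i$-th pair subtracts
\begin{equation}
\Delta_i\ =\ \big(f(2i-1)-f(2i)\big)\big(g(2i-1)-g(2i)\big)
\end{equation}
from $\widehat J(\chi)$. For $x$ and $x'$ in the $i$-th pair, $f(x)g(x')$ is an $N$-th root of unity times $\zeta_m^e$, for a unique $e\in\Z_m$. Let $E_i$ be the set of these exponents $e$, so that $|E_i|\le4$. Call $i$ \emph{good} if $\Delta_i\neq0$ and, in the case $s_1\neq0$, the set $E_i$ is also disjoint from $E_1\cup\cdots\cup E_{i-1}$.\\

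\noindent\emph{Claim:} Let $c=1/(8t^2)$. If $m$ is large in terms of $t$, then with probability at least $1-e^{-cL/8}$ there are at least $cL/2$ good indices.

\noindent\emph{Proof:} A non-trivial $f_a$ differs from any given number on at least $m$ of the $tm$ points of $H_a\times\Z_m$. Indeed, if $s_a\neq0$, it takes each value at most $t$ times. If $s_a=0$, then $\xi_a$ is not constant on $H_a$, because $H_a$ contains $0$ and generates $G_a$.

Condition on the values of all the $\pi_a$ on the first $i-1$ pairs. On the $i$-th pair reveal first $\pi_3,\dots,\pi_w$, then $\pi_2$, and then $\pi_1$. The value $\pi_2(2i)$ makes $g(2i)\neq g(2i-1)$ with probability at least $(m-2L)/(tm)\ge1/(2t)$. Once $g$ is known on the pair, we likewise have $f(2i)\neq f(2i-1)$ with probability at least $1/(2t)$.

Suppose that $s_1\neq0$. Given $g(x')$, the exponent of $f(x)g(x')$ determines the $\Z_m$-coordinate of $\pi_1(x)$. So each of the four exponents falls in $E_1\cup\cdots\cup E_{i-1}$ with probability at most $4Lt/(tm-2L)$. For large $m$, the probability that any of them does so is at most $1/(4t)$.

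In either case $i$ is good with conditional probability at least $\frac1{2t}\cdot\frac1{4t}=c$. The number of good indices therefore dominates a binomial variable with parameters $L$ and $c$, and the claim follows from Chernoff's inequality.\\

Now condition on $\pi_2,\dots,\pi_w$, on the values of $\pi_1$ outside the $L$ pairs, and on the unordered sets $\{\pi_1(2i-1),\pi_1(2i)\}$. This determines each $\Delta_i$ up to sign and each $E_i$, and so it determines the good indices. The sum $\widehat J(\chi)$ is now a constant plus $\frac12\sum_i\pm\Delta_i$, with independent uniform signs. We also condition on the signs at the indices which are not good.\\

\noindent\emph{Case 1: $s_1\neq0$.} As $m$ is a prime not dividing $N$, the polynomial $1+X+\cdots+X^{m-1}$ is irreducible over $\Q(\zeta_N)$. Hence any $m-1$ of the numbers $1,\zeta_m,\dots,\zeta_m^{m-1}$ are linearly independent over this field. The good $\Delta_i$ are non-zero combinations of disjoint sets of these powers, and they involve at most $4L<m$ powers in all. They are therefore linearly independent, and
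\begin{equation}
\Pr\big(\widehat J(\chi)=0\big)\ \le\ e^{-cL/8}+2^{-cL/2}.
\end{equation}
There are at most $Nm^w$ characters, so the sum of these probabilities tends to $0$.\\

\noindent\emph{Case 2: all $s_a=0$.} By the claim and the Littlewood--Offord lemma, the probability that $\widehat J(\chi)=0$ tends to $0$. There are at most $N$ such characters, and $N$ does not depend on $m$.\\

A union bound over the two cases completes the proof.
\end{proof}

\subsection{Products of mergers}

An orthogonal family for a product of mergers may use different constituents for different pairs of characters. The next lemma extracts a single choice of constituents. It is essential for us that the loss does not depend on the sizes of the groups.

\begin{lem}\label{lem:extract}
For $1\le\ell\le j$, let $J_\ell$ be an $m$-merger of at most $w$ sets $H_{\ell,a}\subset G_{\ell,a}$ of size $t$. Suppose that $m\ge|G_{\ell,a}|^j$ for all $\ell$ and $a$. Then
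\begin{equation}\label{eq:extract}
\rho(J_1\times\cdots\times J_j)\ \le\ (jw)^j\max_{a_1,\dots,a_j}\rho(H_{1,a_1}\times\cdots\times H_{j,a_j}).
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be a non-empty family of characters that are pairwise orthogonal on $J_1\times\cdots\times J_j$. For $\lambda=(\lambda_1,\dots,\lambda_j)\in\Lambda$, write $(\xi_{\ell,a}(\lambda),s_{\ell,a}(\lambda))$ for the $a$-th component of $\lambda_\ell$. Say that $\lambda$ and $\lambda'$ are \emph{separated at $\ell$} if $\lambda_\ell$ and $\lambda'_\ell$ are orthogonal on $J_\ell$. By \eqref{eq:product}, any two distinct elements of $\Lambda$ are separated somewhere.

For $q=0,1,\dots,j$ we construct a set $I$ of $q$ positions, an index $a_\ell$ for each $\ell\in I$, and a family $\Lambda_q\subset\Lambda$ with $|\Lambda_q|\ge|\Lambda|/(jwm)^q$, such that the following holds.
\begin{enumerate}
\item[($*$)] If $\lambda,\lambda'\in\Lambda_q$ are separated at $\ell\in I$, then $\xi_{\ell,a_\ell}(\lambda)$ and $\xi_{\ell,a_\ell}(\lambda')$ are orthogonal on $H_{\ell,a_\ell}$.
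\end{enumerate}
We start with $I=\emptyset$ and $\Lambda_0=\Lambda$. Suppose that we have reached stage $q<j$. Call $(\xi_{\ell,a_\ell}(\lambda))_{\ell\in I}$ the \emph{label} of $\lambda$. By hypothesis, there are at most $m$ labels.\\

\noindent\emph{Step 1: Choosing a position and a constituent.} For each label occurring in $\Lambda_q$, fix one element of $\Lambda_q$ with that label. Write $\lambda^*$ for the fixed element with the same label as $\lambda$. No character is orthogonal to itself, so by ($*$) the elements $\lambda$ and $\lambda^*$ are not separated at any position in $I$. Thus they are either equal or separated at a position outside $I$. In both cases, (M2) shows that there are a position $\ell\notin I$ and an index $a$ such that $\lambda_\ell$ and $\lambda^*_\ell$ agree in all components except possibly the $a$-th.

There are at most $jw$ pairs $(\ell,a)$. Hence one pair works for all $\lambda$ in a family $\Lambda'\subset\Lambda_q$ with $|\Lambda'|\ge|\Lambda_q|/(jw)$. We fix this pair.\\

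\noindent\emph{Step 2: Choosing a slice.} For $\lambda\in\Lambda'$, let $b(\lambda)$ be the list of the components of $\lambda_\ell$ other than the $a$-th. It is determined by the label of $\lambda$, so it takes at most $m$ values. Choose an injection $\sigma$ from the set of these values into $\Z_m$. For some $c\in\Z_m$, the family
\begin{equation}
\Lambda_{q+1}\ =\ \{\lambda\in\Lambda':\ s_{\ell,a}(\lambda)=\sigma(b(\lambda))+c\}
\end{equation}
has at least $|\Lambda'|/m$ elements. Add $\ell$ to $I$, and put $a_\ell=a$.

Property ($*$) is inherited at the old positions. Suppose that $\lambda,\lambda'\in\Lambda_{q+1}$ are separated at the new position $\ell$. If $b(\lambda)\neq b(\lambda')$, then also $s_{\ell,a}(\lambda)\neq s_{\ell,a}(\lambda')$. So $\lambda_\ell$ and $\lambda'_\ell$ would differ in at least two components, contrary to (M2). Therefore $b(\lambda)=b(\lambda')$, and hence $s_{\ell,a}(\lambda)=s_{\ell,a}(\lambda')$. By \eqref{eq:mergerorth}, the characters $\xi_{\ell,a}(\lambda)$ and $\xi_{\ell,a}(\lambda')$ are orthogonal on $H_{\ell,a}$. This completes the inductive step.\\

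At stage $j$ every position lies in $I$. By ($*$), distinct elements of $\Lambda_j$ have labels which are orthogonal on $H_{1,a_1}\times\cdots\times H_{j,a_j}$. Thus
\begin{equation}
|\Lambda|\ \le\ (jwm)^j\,|\Lambda_j|\ \le\ (jwm)^j\,\alpha(H_{1,a_1}\times\cdots\times H_{j,a_j}).
\end{equation}
Dividing by $(tm)^j$ gives \eqref{eq:extract}.
\end{proof}

\begin{cor}\label{cor:merge}
Let $K\ge1$, and let $\mathcal A_1,\dots,\mathcal A_r$ be non-empty lists, each of at most $w$ tiles, with all the tiles of the same size $t\ge2$. There are tiles $J_1,\dots,J_r$ with the following properties. For $1\le|\bk|\le K$, let $\mathcal P(\bk)$ be the collection of products having $k_i$ factors from $\mathcal A_i$ for each $i$, with repetitions allowed.
\begin{enumerate}
\item If some member of $\mathcal P(\bk)$ is spectral, then $J^{\bk}$ is spectral.
\item $\rho(J^{\bk})\le(Kw)^K\max_{P\in\mathcal P(\bk)}\rho(P)$.
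\end{enumerate}
\end{cor}

\begin{proof}
Translate each tile so that it contains $0$, and replace its ambient group by the subgroup it generates. Choose a prime $m$ large enough for Lemma \ref{lem:exists} to apply to every list and for Lemma \ref{lem:extract} to apply whenever $j\le K$. Let $J_i$ be an $m$-merger of $\mathcal A_i$. Then (2) follows from Lemma \ref{lem:extract}.

Let $P\in\mathcal P(\bk)$. By (M1), a group homomorphism maps $J^{\bk}$ bijectively onto $P\times\Z_m^{|\bk|}$. If $P$ is spectral, then so is the latter set, and its spectrum pulls back to a spectrum of $J^{\bk}$. This proves (1).

Finally, suppose that $J$ is an $m$-merger whose first constituent satisfies $H_1\oplus C=G_1$. By (M1), $J$ tiles with the complement $(C\times\{0\})\times\prod_{a\ge2}(G_a\times\Z_m)$.
\end{proof}

\section{Prescribed Products}\label{sec:products}

\subsection{Finite groups}

We first prove a finite version of Theorem \ref{thm:main}, in which the non-spectral products are as far from spectral as we wish.

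\begin{thm}\label{thm:finite}
Let $r$, $K$ and $M$ be as in Theorem \ref{thm:main}, and let $0<\delta<1$. There are tiles $J_1,\dots,J_r$ in finite abelian groups such that, for $1\le|\bk|\le K$,
\begin{equation}
\rho(J^{\bk})=1\ \ \text{if}\ \bk\in M,\qquad \rho(J^{\bk})\le\delta\ \ \text{if}\ \bk\notin M.
\end{equation}
\end{thm}

\begin{proof}
Let $M_K=\{\bg\in M:\ 1\le|\bg|\le K\}$, and put $w=1+\sum_{\bg\in M_K}|\bg|$. Choose $w$ distinct odd primes, each so large that
\begin{equation}\label{eq:largeprimes}
(4p)^{10K}e^{-p/2}\ \le\ \delta\,(Kw)^{-K}.
\end{equation}
Call one of them $p_0$. Index the others as $p(\bg,c)$, where $\bg\in M_K$ and $c\in\Z_{|\bg|}$. Define the tiles
\begin{equation}
H_0\ =\ T_{p_0},\qquad H_{\bg,c}\ =\ T_{p(\bg,c)}\times B_{p(\bg,c+1)}.
\end{equation}
After taking the product of each with a suitable cyclic group, we may assume that they all have the same size.

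For each $\bg=(g_1,\dots,g_r)\in M_K$, distribute the $|\bg|$ sets $H_{\bg,c}$ among the lists $\mathcal A_1,\dots,\mathcal A_r$, placing exactly $g_i$ of them in $\mathcal A_i$. Also place $H_0$ in every list, so that no list is empty. Let $J_1,\dots,J_r$ be given by Corollary \ref{cor:merge}, and let $1\le|\bk|\le K$.\\

\noindent\emph{Case 1: $\bk\in M$.} The product of the $H_{\bk,c}$ over all $c\in\Z_{|\bk|}$ belongs to $\mathcal P(\bk)$. For each prime $p$ involved, it has one factor $T_p$ and one factor $B_p$. It is spectral by Corollary \ref{cor:surplus}(1), and hence so is $J^{\bk}$.\\

\noindent\emph{Case 2: $\bk\notin M$.} Let $P\in\mathcal P(\bk)$. Suppose that $P$ uses $H_0$ exactly $\mu_0$ times and $H_{\bg,c}$ exactly $\mu(\bg,c)$ times. Let $u_p$ and $v_p$ be the numbers of factors $T_p$ and $B_p$ in $P$. Then
\begin{equation}
u_{p_0}=\mu_0,\quad v_{p_0}=0,\quad u_{p(\bg,c)}=\mu(\bg,c),\quad v_{p(\bg,c)}=\mu(\bg,c-1).
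\end{equation}
Assume that $u_p\le v_p$ for every $p$. Then $\mu_0=0$, and $\mu(\bg,c)\le\mu(\bg,c-1)$ for all $\bg$ and $c$. As $c$ runs through a cycle, $\mu(\bg,c)=\mu(\bg)$ does not depend on $c$. Counting the factors from each list gives
\begin{equation}
\bk\ =\ \sum_{\bg\in M_K}\mu(\bg)\,\bg.
\end{equation}
Since $\bk\neq0$ and $M$ is closed under addition, this contradicts $\bk\notin M$.

Therefore $u_p>v_p$ for some $p$. As $u_p+v_p\le2K$, Corollary \ref{cor:surplus}(2) and \eqref{eq:largeprimes} give $\rho(P)\le\delta(Kw)^{-K}$. This holds for every $P\in\mathcal P(\bk)$, so $\rho(J^{\bk})\le\delta$ by Corollary \ref{cor:merge}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:euclid}

Identify a subset $A$ of $\Z_N^D$ with a subset of $\{0,\dots,N-1\}^D$. For $R\ge1$ put
\begin{equation}
A(R)\ =\ A+N\cdot\{0,\dots,R-1\}^D\ \subset\ \Z^D.
\end{equation}
A finite set $X\subset\Z^D$ is called spectral if there are $|X|$ characters of $\Z^D$ which are pairwise orthogonal on $X$. We use the following results of Kolountzakis and Matolcsi \cite[Theorems 4.1 and 4.2]{KM}.

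\begin{lem}\label{lem:KM}\
\begin{enumerate}
\item If $A$ is not spectral in $\Z_N^D$, then $A(R)$ is not spectral in $\Z^D$ for all sufficiently large $R$.
\item A finite set $X\subset\Z^D$ is spectral if and only if $X+[0,1)^D$ is spectral in $\R^D$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J_1,\dots,J_r$ from Theorem \ref{thm:finite} with $\delta=1/2$, and embed each of their ambient groups in a common group $\Z_N^d$. Define
\begin{equation}
\Omega_i\ =\ J_i(R)+[0,1)^d.
\end{equation}
If $J_i\oplus C=\Z_N^d$, then the translates of $\Omega_i$ by $C+RN\Z^d$ partition $\R^d$, so $\Omega_i$ is a tile. Now let $1\le|\bk|\le K$, and put $D=d|\bk|$ and $A=J^{\bk}\subset\Z_N^D$. Then
\begin{equation}
\Omega^{\bk}\ =\ A(R)+[0,1)^D.
\end{equation}

If $\bk\notin M$, then $A$ is not spectral, and by Lemma \ref{lem:KM} neither is $\Omega^{\bk}$ once $R$ is large. There are finitely many such $\bk$, so one value of $R$ serves for all of them.

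If $\bk\in M$, let $\Lambda\subset\frac1N\Z^D$ represent a spectrum of $A$. Consider the $|A|R^D$ frequencies
\begin{equation}
\lambda+\frac{\nu}{RN},\qquad\lambda\in\Lambda,\quad\nu\in\{0,\dots,R-1\}^D.
\end{equation}
An exponential sum over $A(R)$ is the product of a sum over $A$ and a sum over $N\cdot\{0,\dots,R-1\}^D$. At the difference of two of our frequencies, the second sum vanishes if the vectors $\nu$ differ, and the first vanishes if they agree. Hence $A(R)$ is spectral, and so is $\Omega^{\bk}$ by Lemma \ref{lem:KM}(2).
\end{proof}

\section{Subproducts and Powers}\label{sec:powers}

In Theorems \ref{thm:subproducts} and \ref{thm:powers}, the closure conditions are necessary because a product of spectral sets is spectral. We now show that they are sufficient.

\begin{proof}[Proof of Theorem \ref{thm:subproducts}]
Suppose that $\mathcal F$ is closed under disjoint unions. Let $M$ be the set of all finite sums of indicator vectors of members of $\mathcal F$. If such a sum has all its entries in $\{0,1\}$, then the members involved are pairwise disjoint. So the indicator vector of a non-empty set $I$ lies in $M$ if and only if $I\in\mathcal F$. Apply Theorem \ref{thm:main} with $K=r$.
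\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Suppose that $S$ is closed under addition, and choose $F\ge1$ such that $S$ contains every integer $k\ge F$. Apply Theorem \ref{thm:main} with $r=1$, $M=S$ and $K=2F-1$. We obtain a tile $\Omega$ such that, for $1\le k\le2F-1$, the power $\Omega^k$ is spectral if and only if $k\in S$. Every $k\ge2F$ lies in $S$ and is a sum of integers between $F$ and $2F-1$. For such $k$ the power $\Omega^k$ is a product of spectral sets, and is therefore spectral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For (1), apply Theorem \ref{thm:subproducts} with $r=k$ to the family whose only member is $\{1,\dots,k\}$. For (2) and (3), apply Theorem \ref{thm:powers} to $\{j:\ j\ge k\}$ and to $\{k\}\cup\{j:\ j\ge2k\}$, respectively.
\end{proof}

\end{document}
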